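\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\E{\mathbb E}\def\PP{\mathbb P}
\def\bv{\mathbf v}\def\one{\mathbf 1}
\newcommand{\tr}{\operatorname{Tr}}\newcommand{\dv}{\operatorname{div}}
\newcommand{\Var}{\operatorname{Var}}\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}

\begin{document}
\title[Networks of coupled Ginibre matrices]{Ergodization and freezing of eigenvectors in networks of coupled Ginibre matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We place independent $N\times N$ complex Ginibre matrices on the vertices of a graph, couple neighbours by Gaussian blocks, and ask how the weight of a right eigenvector is shared between the vertices. We show that the logarithms of the weights are distributed as the marginal costs of a classical random optimization problem. This is an assignment problem at finite $N$ and eigenvalue zero, and a minimum-cost flow problem in the whole bulk as $N\to\infty$. For networks whose bonds are long chains of Ginibre matrices, with a suitable random asymmetry of the couplings, we solve the flow problem exactly in terms of the uniform spanning tree. On a torus of side $L$ in dimension $d\ge3$ the eigenvectors are then ergodic. In dimension two they freeze, however strong the coupling: the log-weights have variance of order $\log^2L$ and maximum of order $\log^{3/2}L$, with explicit constants, and almost all the weight sits on $L^{o(1)}$ sites. For the square lattice with arbitrary couplings and any fixed $N$ we prove that the mean information dimension of the eigenvectors is strictly less than two.
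\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma=(V,E)$ be a finite connected simple graph with $|V|\ge2$. We consider random matrices of size $n=N|V|$ made of $N\times N$ blocks, together with their right eigenvectors:
\begin{equation}\label{model}
X=(X_{xy})_{x,y\in V},\qquad \bv=(\bv_x)_{x\in V},\qquad \bv^*\bv=1 .
\end{equation}
All entries are independent centred complex Gaussians. Those of $X_{xy}$ have variance $S_{xy}$, where
\[
S_{xx}=1,\qquad S_{xy}=\rho_{xy}/N\ \text{ if }x\sim y,\qquad S_{xy}=0\ \text{ otherwise}.
\]
The couplings $\rho_{xy}>0$ need not be symmetric. Almost surely the spectrum is simple and all the weights $p_x=\bv_x^*\bv_x$ are positive. We put $t_x=\log p_x$ and regard $t$ modulo additive constants. We write $dt=\prod_{x\ne o}d(t_x-t_o)$, which does not depend on the choice of $o\in V$.

Each diagonal block is a Ginibre matrix, the standard model of a chaotic quantum system with gain and loss. For two such systems, coupled by multiples of the identity, Disertori and Fyodorov \cite{DF} found the limiting law of the weights at the origin of the spectrum. It shows the eigenvector spreading gradually from one system to both as the coupling grows. They pointed to spatially extended systems, such as non-Hermitian band matrices, as the harder problem behind theirs. For a ring of blocks that problem has now been solved by Han \cite{Han}. Here we treat arbitrary graphs, and we ask in which dimensions an eigenvector spreads over a large lattice.

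Choose one of the $n$ eigenpairs $(z,\bv)$ uniformly at random. We denote by $\pi_N(\zeta,t)$ the continuous joint probability density (JPD) of $\zeta=z/\sqrt N$ and $t$. We also set
\[
q_{xy}(t)=\frac{S_{xy}e^{t_y}}{\sum_{y'}S_{xy'}e^{t_{y'}}}.
\]

Our first result holds for every $N$. A column of $X^{-1}$ with index in block $o$ spans the kernel of the matrix $X'$ obtained by deleting the row with that index. Let $\nu_o$ be the law of the log-weights $t$ of this column. Label the rows of $X'$ by $k$, and let $x(k)$ be the block of row $k$. Take independent Gumbel variables $W_{ky}$ with $\PP(W_{ky}\le u)=\exp(-S_{x(k)y}e^{-u})$, so that $W_{ky}=-\infty$ if $S_{x(k)y}=0$. Define
\begin{equation}\label{assignment}
\mathcal U_x=\max_\sigma\sum_kW_{k\sigma(k)} .
\end{equation}
The maximum is over the maps $\sigma$ from the rows of $X'$ to $V$ which take the value $x$ exactly $N-1$ times and every other value $N$ times.

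\begin{theorem}\label{thm:finite}
For every graph, all couplings and every $N\ge1$, the vector $(\mathcal U_x)_{x\in V}$, modulo constants, has the law $\nu_o$. Moreover,
\[
\pi_N(0,t)\,dt=\frac1{\pi|V|}\sum_{o\in V}q_{oo}(t)\,\nu_o(dt).
\]
\end{theorem}

As $N\to\infty$ the assignment problem turns into a flow problem on $\Gamma$. A \emph{flow} is an antisymmetric function $m$ on directed edges. It is a \emph{circulation} if $\dv m(x):=\sum_ym_{xy}$ vanishes. We write $\nabla_{xy}t=t_y-t_x$ and $\Delta=-\dv\nabla$. Scalar products of flows count each edge once.

A \emph{staircase} on the edge $xy$ is a strictly increasing function $\eta_{xy}:\Z+\frac12\to\R$, unbounded in both directions, with the convention $\eta_{yx}(k)=-\eta_{xy}(-k)$. The number $\eta_{xy}(m+\frac12)$ is the price of raising the flow from $x$ to $y$ from $m$ to $m+1$. This defines a convex cost $C_e$ on each edge, with $C_e(0)=0$. Let $\mathcal C(x,o)$ be the minimum of $\sum_eC_e(m_e)$ over integer flows with $\dv m=\one_x-\one_o$. The \emph{potential rooted at $o$} is
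\begin{equation}\label{potential}
t_x=\mathcal C(o,o)-\mathcal C(x,o).
\end{equation}
Finally, let $\Pi_{xy}$ be independent Poisson counting processes of rate one. In the \emph{Poisson staircases with couplings $\rho$}, $\eta_{xy}(m+\frac12)$ is the time $\tau$ at which
\[
M_{xy}(\tau)=\Pi_{xy}(\rho_{xy}e^{\tau})-\Pi_{yx}(\rho_{yx}e^{-\tau})
\]
jumps from $m$ to $m+1$.

\begin{theorem}\label{thm:limit}
Fix $\Gamma$ and $\rho$. As $N\to\infty$, the law of $(\zeta,t)$ converges in total variation. In the limit $\zeta$ is uniform on the unit disc. Given $\zeta$, the vector $t$ is the potential of the Poisson staircases with couplings $(1-|\zeta|^2)\rho$, rooted at an independent uniform vertex.
\end{theorem}

\begin{remark}[Two blocks]
On a single edge the only circulation is zero, so $t_o-t_x=\eta_{xo}(\frac12)$. For $\rho_{12}=\rho_{21}=\rho$ and $\zeta=0$, formula \eqref{bessel} below shows that $\tau=\log(p_1/p_2)$ has the density
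\[
\rho\,e^{-2\rho\cosh\tau}\big[I_1(2\rho)+I_0(2\rho)\cosh\tau\big].
\]
This is the law obtained in \cite{DF} for the coupling $c\one_N$ with $|c|^2=\rho$. It agrees with their conjecture that only the Hilbert--Schmidt norm of the coupling matters.
\end{remark}

We now describe a class of networks for which the flow problem can be solved. Let $\Lambda$ be a finite connected simple graph. Choose a finite family of oriented cycles $\gamma$ which span its real circulations; on a torus, take the plaquettes and one winding loop in each direction. Fix $\beta_0>0$ and $\delta\in(0,1)$. Let $u_\gamma$ be i.i.d.\ real variables whose characteristic function vanishes outside $(-2\pi\delta,2\pi\delta)$, for example with density $\sin^2(\pi\delta u)/(\pi^2\delta u^2)$. Put $a=\sum_\gamma u_\gamma\gamma$.

The graph $\Gamma$ is obtained by replacing each edge $xy$ of $\Lambda$ with a \emph{wire}, that is, a path of $\ell$ edges. On each edge of this wire the coupling in the direction from $x$ to $y$ is
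\begin{equation}\label{wire}
\tfrac12\beta_0\ell\,\exp\big(a_{xy}/(\beta_0\ell)\big).
\end{equation}
The parameter $\beta_0$ plays the role of the conductance of a wire, and $a$ is a random imaginary vector potential.

\begin{theorem}\label{thm:tree}
For this network take the limit of Theorem \ref{thm:limit}, condition on a value $\zeta$ with $|\zeta|^2\le1-\delta$, and set $\beta=(1-|\zeta|^2)\beta_0$. As $\ell\to\infty$, the restriction of $t$ to $\Lambda$ converges in law to the solution of
\begin{equation}\label{poisson}
\beta\Delta t=\tfrac12\deg_T-1+r+\dv\big(\sqrt\beta\,Z-U\one_{T^c}\big).
\end{equation}
Here $T$ is a uniform spanning tree of $\Lambda$, the $Z_e$ are standard Gaussian, the $U_e$ are uniform on $[-\frac12,\frac12]$, and all of these are independent. The random function $r$, given by \eqref{rdef}, satisfies $|r|\le2$ and is supported on the ends of one uniformly chosen edge.
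\end{theorem}

Our main result describes this law on the torus $\Lambda=(\Z/L\Z)^d$. We normalize $\sum_{x\in\Lambda}t_x=0$ and write $p_x=e^{t_x}/\sum_{y\in\Lambda}e^{t_y}$ for the relative weights of the nodes.

\begin{theorem}\label{thm:main}
Fix any $\beta>0$ and let $L\to\infty$.

\noindent{\rm(a) (Ergodization.)} If $d\ge3$, then $\sup_L\E(L^dp_x)^\kappa<\infty$ for every $\kappa\in\R$. For arbitrary deterministic sets $A_L\subset\Lambda$,
\[
\sum_{x\in A_L}p_x-\frac{|A_L|}{L^d}\longrightarrow0\quad\text{in probability}.
\]

\noindent{\rm(b) (Freezing.)} If $d=2$, then uniformly in $L$ and $|x-y|\ge2$,
\begin{equation}\label{logsq}
\E\Big(\log\frac{p_x}{p_y}\Big)^2=\frac{\log^2|x-y|}{8\pi^2\beta^2}+O(\log|x-y|).
\end{equation}
Moreover,
\begin{equation}\label{max}
\frac{\max_xt_x}{(\log L)^{3/2}}\longrightarrow\frac{\sqrt2}{3\pi\beta}\quad\text{in probability}.
\end{equation}
For every $\varepsilon>0$ there is $c>0$ such that, with probability tending to one, some set of at most $L^\varepsilon$ sites carries weight at least $1-\exp(-c\log^{3/2}L)$.
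\end{theorem}

Thus the inverse participation ratio $\sum_xp_x^2$ is of order $L^{-d}$ when $d\ge3$, and is $L^{-o(1)}$ when $d=2$. Freezing differs from exponential localization: Lemma \ref{lem:laplace} and a union bound show that all the $t_x$ are $O(\log^{3/2}L)$ with high probability.

A weaker form of the failure of ergodicity in the plane holds with no limit in $N$, no wires and no vector potential.

\begin{theorem}\label{thm:fixed}
Let $\Gamma=(\Z/L\Z)^2$ with arbitrary positive couplings, and fix $N\ge1$. Let $\mathcal H=-\sum_xp_x\log p_x$ be the entropy of a uniformly chosen eigenvector. Then, for an absolute constant $c>0$,
\[
\limsup_{L\to\infty}\frac{\E\mathcal H}{\log L}\le2-\frac c{N^2}.
\]
\end{theorem}

\begin{remark}[Scope]
Theorem \ref{thm:main} concerns the successive limits $N\to\infty$, $\ell\to\infty$, $L\to\infty$, and it uses the vector potential $a$. In $d=2$ this potential has a negligible effect on the law as long as $L\ll e^{\beta}$ (Remark \ref{rem:noflux}). We do not prove Theorem \ref{thm:main} for $a=0$ or at fixed $N$. In those cases one expects it at strong coupling only, with exponential localization at weak coupling.
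\end{remark}

\paragraph{\textit{Discussion of the results.}}
For Hermitian band matrices, delocalization is known in dimension one above the conjectured threshold \cite{YY}, and in higher dimensions when the band width is a positive power of the system size \cite{D2,D3}. For the Anderson model see the recent preprints \cite{OA}. On the non-Hermitian side, Shcherbina and Shcherbina \cite{SS} studied characteristic polynomials, and Han \cite{Han} obtained the eigenvector and eigenvalue statistics on both sides of the threshold and at criticality. These non-Hermitian results are one-dimensional. Our wires are analogous to Han's critical regime, in which the log-weights have a Brownian profile. The $\log^2$ law arises only when the wires are joined into a planar lattice.

Theorem \ref{thm:main}(b) confirms, in this model, a picture from the physics literature. Hermitization relates the Ginibre symmetry class to the chiral unitary class \cite{Luo}. Gade and Wegner \cite{GW} found that the field theory of that class has an additional coupling, which grows with the scale in two dimensions; see also \cite{GLL}. Motrunich, Damle and Huse \cite{MDH} deduced that wave functions freeze, with the exponent $3/2$ of \eqref{max}. Freezing of zero modes in a Gaussian vector potential goes back to \cite{CMW}. A $\log^2$ law was predicted by Toner and DiVincenzo \cite{TD} for the related problem of a surface on a disordered substrate.

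The argument of \cite{MDH} replaces a determinant by its largest term, an approximation suited to very strong disorder. Theorem \ref{thm:finite} says that for kernel vectors such a replacement is exact in law, at any disorder, if Gumbel weights are used. It is close in spirit to the description of amoebas by mixed Monge--Amp\`ere measures \cite{PR}. Spanning trees attached to assignment problems are studied in \cite{CSS}.

Several tools are borrowed. We start from Fyodorov's Kac--Rice formula \cite{F}; an expansion of its Jacobian with positive coefficients is also used in \cite{Han}. The step which produces the uniform spanning tree is the decomposition of the Voronoi cell of the lattice of circulations given by de Jong and Shokrieh \cite{dJS}. The analysis of the maximum follows the methods for generalized random energy models \cite{BK,Kis}. Theorem \ref{thm:fixed} is an argument of Mermin--Wagner type, and the mechanism behind it is the random imaginary gauge field discussed in \cite{Lon}.
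\medskip

\paragraph{\textbf{Organization of the paper.}}
Section \ref{sec:finite} expands the JPD at finite $N$ and proves Theorem \ref{thm:finite}. Section \ref{sec:N} proves Theorems \ref{thm:limit} and \ref{thm:tree}. Section \ref{sec:L} proves Theorems \ref{thm:main} and \ref{thm:fixed}. Two estimates on the planar spanning tree are deferred to the Appendix.

\section{Representation of the JPD at finite $N$}\label{sec:finite}

\subsection{The Kac--Rice formula}
Let $d\mu(\bv)=\delta(\bv^*\bv-1)\,d^{2n}\bv$. By \cite[Theorem 1.1]{F}, for a matrix with simple spectrum the counting measure of the eigenpairs, averaged over the phase of $\bv$, is
\[
\pi^{-1}\delta^{(2n)}\big((X-z)\bv\big)\,|\partial_z\det(X-z)|^2\,d^2z\,d\mu(\bv).
\]
In our ensemble the components of $X\bv$ are independent Gaussians, with variance $\sigma_x^2=\sum_yS_{xy}p_y$ in block $x$. The mean density of eigenpairs is therefore
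\begin{equation}\label{KR1}
\frac1{\pi^{n+1}}\prod_x\frac{e^{-|z|^2q_{xx}}}{\sigma_x^{2N}}\ \E\Big[|\tr\operatorname{adj}(X-z)|^2\ \Big|\ X\bv=z\bv\Big].
\end{equation}
The Kac--Rice formula \cite[Chapter 6]{AW} for the $n-1$ equations $X'\bv=0$ on projective space shows in the same way that the kernel vector of $X'$ has the density
\begin{equation}\label{KR2}
\frac{\sigma_o^2}{\pi^n\prod_x\sigma_x^{2N}}\ \E\Big[|\det(X'|_{\bv^\perp})|^2\ \Big|\ X'\bv=0\Big]
\end{equation}
with respect to $d\mu$. By unitary invariance in each block, both expressions depend on $\bv$ only through $t$. Polar coordinates show that the image of $d\mu$ under $\bv\mapsto t$ is
\begin{equation}\label{polar}
\pi^n\,(N-1)!^{-|V|}\prod_xp_x^N\,dt .
\end{equation}

\subsection{Expansion of the Jacobian}
Given positive integers $\mathbf N=(N_x)$ and a vertex $o$, place $N_x-\one_{x=o}$ labelled rows at each $x$. An \emph{allocation} gives every row either one vertex or an unordered pair of distinct vertices, subject to two conditions:
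\begin{itemize}
\item each $y$ is given as a single vertex to exactly $N_y-1$ rows;
\item the pairs given to the other $|V|-1$ rows form a spanning tree of the complete graph on $V$.
\end{itemize}
A row at $x$ has weight $q_{xy}$ if it is given $y$, and $q_{xy}q_{xy'}$ if it is given $\{y,y'\}$. The weight of an allocation is the product over its rows. Let $F_o^{\mathbf N}(t)$ be the total weight of all allocations, and write $F_o^N$ when all $N_x=N$.

\begin{proposition}\label{prop:alloc}
We have $\nu_o(dt)=F_o^N(t)\,dt$. If $k_x$ are independent Poisson variables with means $N|\zeta|^2q_{xx}$, then
\begin{equation}\label{lower}
\pi_N(\zeta,t)\ge\frac1{\pi|V|}\sum_oq_{oo}\ \E\Big[F_o^{(N-k_x)_x}(t)\,;\ k_x<N\text{ for all }x\Big],
\end{equation}
with equality at $\zeta=0$.
\end{proposition}

\begin{proof}
Let $e_{y,j}$ be the standard basis and take $\bv=\sum_y\sqrt{p_y}\,e_{y,1}$. Condition on $X\bv=z\bv$. Let $\tilde X$ be obtained from $X-z$ by dividing the rows of block $x$ by $\sigma_x$ and multiplying the columns of block $y$ by $\sqrt{p_y}$. The rows of $\tilde X$ are independent.

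By Gaussian regression, the entries of a row of block $x$ in the columns $(y,1)$ have covariance $q_{xy}\one_{y=y'}-q_{xy}q_{xy'}$. This matrix is the Laplacian with conductances $q_{xy}q_{xy'}$. Hence row $(x,i)$ can be written as
\begin{equation}\label{row}
b_{x,i}+\sum_y\sum_{j\ge2}\sqrt{q_{xy}}\ \xi^{x,i}_{y,j}\,e_{y,j}+\sum_{\{y,y'\}}\sqrt{q_{xy}q_{xy'}}\ \xi^{x,i}_{\{y,y'\}}\,(e_{y,1}-e_{y',1}),
\end{equation}
with independent standard complex Gaussians $\xi$. The means are $b_{x,i}=-z\sqrt{q_{xx}}\,e_{x,i}$ for $i\ge2$, and $b_{x,1}$ is proportional to $z$.

Let $D_o$ and $\tilde D_o$ be the principal minors of $X-z$ and $\tilde X$ without the index $(o,1)$. Then $D_o=\sqrt{q_{oo}}\,\tilde D_o\prod_xq_{xx}^{-N/2}$. The columns of $\operatorname{adj}(X-z)$ are multiples of $\bv$, so its trace is $\sum_oD_o$. From \eqref{KR1} and \eqref{polar},
\begin{equation}\label{pi}
\pi_N(\zeta,t)=\frac{\prod_xe^{-|z|^2q_{xx}}}{\pi|V|\,(N-1)!^{|V|}}\ \E\Big|\sum_o\sqrt{q_{oo}}\,\tilde D_o\Big|^2 .
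\end{equation}
For $z=0$ we may take $(o,1)$ as the deleted row, and then $|\det(X'|_{\bv^\perp})|^2=|D_o|^2/p_o$. So \eqref{KR2} gives
\begin{equation}\label{nu}
\nu_o(dt)=(N-1)!^{-|V|}\ \E|\tilde D_o|^2\big|_{z=0}\,dt.
\end{equation}

Expand the minors row by row using \eqref{row}. The resulting monomials contain at most one $\xi$ from each row, and distinct monomials are orthonormal. For each $o$, keep only the monomials containing a variable from every row $(x,1)$ with $x\ne o$. They occur in $\tilde D_o$ and in no other minor. At $z=0$ nothing has been discarded.

Suppose such a monomial omits $k_x$ of the rows $(x,i)$, $i\ge2$. Its coefficient is a product of scalars from \eqref{row} times a determinant of vectors $e_{y,j}$ and $e_{y,1}-e_{y',1}$. This determinant is $\pm1$ if each $e_{y,j}$ with $j\ge2$ occurs once and the differences form a spanning tree, and is zero otherwise.

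There are $\binom{N-1}{k_x}$ choices for the omitted rows at $x$. Given an allocation of the other rows, there are $\prod_y(N-1-k_y)!$ choices for the indices $j$. The retained monomials of $\tilde D_o$ therefore have total squared norm
\[
(N-1)!^{|V|}\sum_{0\le k_x<N}\ \prod_x\frac{(|z|^2q_{xx})^{k_x}}{k_x!}\ F_o^{(N-k_x)_x}(t).
\]
Insert this into \eqref{pi} and \eqref{nu}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
The formula for $\pi_N(0,t)$ is contained in Proposition \ref{prop:alloc}. It remains to show that $(\mathcal U_x)$ has the density $F_o^N$.

Fix an allocation of positive weight. The equations $W_{ky}+t_y=W_{ky'}+t_{y'}$, one for each row $k$ that is given a pair $\{y,y'\}$, determine $t$ modulo constants. Call the allocation \emph{realized} if, for this $t$ and every row $k$, the maximizers of $y\mapsto W_{ky}+t_y$ are exactly the vertices given to $k$.

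For fixed $t$ and a row at $x$, put $\omega_y=S_{xy}e^{t_y}$ and $\Omega=\sum_y\omega_y$. The maximizer is $y$ with probability $\omega_y/\Omega=q_{xy}$. The density of a tie at the top between $y$ and $y'$ is
\[
\int_\R\omega_y\omega_{y'}e^{-2u}\exp(-\Omega e^{-u})\,du=q_{xy}q_{xy'}.
\]
The map from $t$ to its differences along a spanning tree has Jacobian one. Hence the probability that the allocation is realized with $t\in dt$ equals its weight times $dt$.

Suppose an allocation is realized, and fix $x$. Assign each row that is given a pair to the member of the pair which is farther from $x$ in the tree. Assign every other row to its single vertex. This map $\sigma$ is admissible in \eqref{assignment}, and it maximizes each term of
\[
\sum_k\big(W_{k\sigma(k)}+t_{\sigma(k)}\big)=\sum_kW_{k\sigma(k)}+N\sum_yt_y-t_x .
\]
So $\sigma$ is optimal, and $\mathcal U_x-t_x$ does not depend on $x$. In particular $t$ is determined by $W$, and at most one allocation is realized. Since $\int F_o^Ndt=1$, almost surely exactly one is. Thus $(\mathcal U_x)$ has the density $F_o^N$.
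\end{proof}

\section{Large-$N$ asymptotics}\label{sec:N}

\subsection{The flow problem}
Orient every spanning tree towards $o$. A \emph{certificate} is a triple $(m,T,t)$, where $m$ is an integer circulation, $T$ is a spanning tree, $t_o=0$, and
\begin{equation}\label{cert}
\nabla_et=\eta_e(m_e+\tfrac12)\quad(e\in T),\qquad \eta_e(m_e-\tfrac12)<\nabla_et<\eta_e(m_e+\tfrac12)\quad(e\notin T).
\end{equation}
The following is the usual duality for minimum-cost flows.

\begin{lemma}\label{lem:cert}
There is at most one certificate, and its $t$ is the potential \eqref{potential}. A certificate exists if $\sum_{e\in\gamma}\eta_e(k_e)\ne0$ for every cycle $\gamma$ of the graph and all half-integers $k_e$.
\end{lemma}

\begin{proof}
Take a certificate. An integer flow $m'$ with divergence $\one_x-\one_o$ has cost
\[
\sum_e\big[C_e(m'_e)-m'_e\nabla_et\big]-t_x .
\]
By \eqref{cert}, the bracket is minimal exactly at $m_e$ if $e\notin T$, and exactly at $m_e$ and $m_e+1$ if $e\in T$. So $m$ is the unique optimal circulation, and $m$ plus the tree path from $x$ to $o$ is optimal for $\mathcal C(x,o)$. This gives \eqref{potential}. The tree is then the set of edges with equality in \eqref{cert}.

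For existence let $m$ be an optimal circulation, and give each directed edge $e$ the length $\eta_e(m_e+\frac12)$. Directed cycles have nonnegative length by optimality, and going back and forth along an edge has positive length. Let $-t_x$ be the distance from $x$ to $o$, and let $T$ be a tree of shortest paths. Then \eqref{cert} holds with weak inequalities. An equality off $T$ would produce a cycle excluded by the hypothesis.
\end{proof}

Suppose the staircases of different edges are independent and each $\eta_e(k)$ has a density $j_e(k,\cdot)$. Then the hypothesis of the lemma holds almost surely. Summing over certificates, the potential has the density
\begin{equation}\label{density}
\sum_T\ \sum_{\dv m=0}\ \prod_{e\in T}j_e(m_e+\tfrac12,\nabla_et)\prod_{e\notin T}w_e(m_e,\nabla_et),
\end{equation}
where $w_e(m,\tau)=\PP(\eta_e(m-\frac12)\le\tau)-\PP(\eta_e(m+\frac12)\le\tau)$. In particular its law depends only on the laws of the individual variables $\eta_e(k)$.

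For the Poisson staircases put $\lambda_{xy}=\rho_{xy}e^\tau$ and $\lambda_{yx}=\rho_{yx}e^{-\tau}$. Then $w_{xy}(m,\tau)=\PP(M_{xy}(\tau)=m)$, and
\begin{equation}\label{jump}
j_{xy}(m+\tfrac12,\tau)=\partial_\tau\PP(M_{xy}(\tau)>m)=\lambda_{xy}\,w_{xy}(m,\tau)+\lambda_{yx}\,w_{xy}(m+1,\tau).
\end{equation}
If $\rho_{xy}=\rho_{yx}=\rho$, then $w_{xy}(m,\tau)=e^{m\tau-2\rho\cosh\tau}I_m(2\rho)$, where $I_m$ is the modified Bessel function. Hence
\begin{equation}\label{bessel}
j_{xy}(m+\tfrac12,\tau)=\rho\,e^{-2\rho\cosh\tau}\big[e^{(m+1)\tau}I_m(2\rho)+e^{m\tau}I_{m+1}(2\rho)\big].
\end{equation}

\subsection{Proof of Theorem \ref{thm:limit}}
Fix $t$ and $o$, and let $N_x/N\to\theta\in(0,1]$ for all $x$. Put $\lambda_{xy}=\theta\rho_{xy}e^{t_y-t_x}$ for $x\sim y$. Then $N_xq_{xy}\to\lambda_{xy}$ and $q_{xx}^{N_x}\to\exp(-\sum_y\lambda_{xy})$.

In $F_o^{\mathbf N}$ keep only the allocations in which every pair given to a row at $x$ contains $x$. We say that $x$ \emph{owns} such a pair. Group these allocations according to the tree $T\subset E$, the owners of its edges, and the numbers $n_{xy}$ of rows at $x$ that are given the single vertex $y\sim x$. The total weight of one group converges to
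\[
\prod_{(x,y):\,x\sim y}e^{-\lambda_{xy}}\frac{\lambda_{xy}^{n_{xy}}}{n_{xy}!}\ \prod_{\{x,y\}\in T,\ x\text{ the owner}}\lambda_{xy}.
\]
The condition that $y$ be given to $N_y-1$ rows reads
\[
\sum_x(n_{yx}-n_{xy})+\#\{\text{edges owned by }y\}=\one_{y\ne o}.
\]
Set $m_{xy}=n_{xy}-n_{yx}-1$ on a tree edge which points from $x$ to $y$ and is owned by $y$. Set $m_{xy}=n_{xy}-n_{yx}$ on all other edges. Every $y\ne o$ has one outgoing tree edge, so the condition becomes $\dv m=0$.

Now sum over the groups with given $T$ and $m$. An edge outside $T$ contributes $w_e$, and an edge of $T$ contributes the right side of \eqref{jump}. By Fatou's lemma, $\liminf F_o^{\mathbf N}(t)$ is at least the density \eqref{density} for the couplings $\theta\rho$.

In \eqref{lower} we have $q_{oo}\to1$, and $(N-k_x)/N\to1-|\zeta|^2$ in probability. So $\liminf\pi_N\ge\pi_\infty$ almost everywhere, where $\pi_\infty$ is the density of the law described in the theorem. Both are probability densities. Therefore $\int|\pi_N-\pi_\infty|=2\int(\pi_\infty-\pi_N)_+\to0$ by dominated convergence. \qed

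\subsection{Long wires: proof of Theorem \ref{thm:tree}}
Put $\alpha=(1-|\zeta|^2)a$. The effective couplings along a wire are $\frac12\beta\ell\,e^{\pm\alpha_e/(\beta\ell)}$.

\medskip\noindent\textit{Step 1: the limiting staircases.}
As $\ell\to\infty$, the root $o$ lies on a uniform edge $e_0$ of $\Lambda$, at an asymptotically uniform relative position $s\in(0,1)$. Condition on $\alpha$, on $e_0$, and on a sequence of positions converging to $s$. Let $\Lambda'$ be $\Lambda$ with $o$ inserted. Its edges have lengths $s_e=1$, except for the two parts $e_1,e_2$ of $e_0$, which have lengths $s$ and $1-s$. Put $\beta_e=\beta/s_e$.

A flow with sources in $\Lambda'$ is constant along the path representing an edge $e$ of $\Lambda'$. So the potential on $\Lambda'$ is that of staircases $\eta^\ell_e$, each a sum of $(s_e+o(1))\ell$ independent Poisson staircases.

After a shift by $\alpha_e/(\beta\ell)$, the value of one summand at $k=m+\frac12$ has the density \eqref{bessel} with $2\rho=\beta\ell$. This is a mixture, with weights tending to $\frac12$, of the two densities proportional to $\exp((k\pm\frac12)\tau-\beta\ell\cosh\tau)$. By Laplace's method the summand has mean $(k-\alpha_e+o(1))/(\beta\ell)$, variance $(1+o(1))/(\beta\ell)$ and fourth moment $O(\ell^{-2})$. By Lyapunov's theorem, $\eta_e^\ell(k)$ converges in law to
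\begin{equation}\label{linear}
\eta_e(k)=\frac{k-A_e}{\beta_e},\qquad A_e=\alpha_e+\sqrt{\beta_e}\,Z_e .
\end{equation}

By \eqref{density} we may replace each $\eta_e^\ell(k)$ by its quantile at the level $\Phi(-Z_e)$, where $\Phi$ is the normal distribution function. These quantiles again form a staircase, and they converge pointwise to \eqref{linear}. The staircases \eqref{linear} almost surely have a certificate $(m,T',t)$. It involves finitely many strict inequalities, so the same $m$ and $T'$ give a certificate for all large $\ell$. Hence the potentials converge.

\medskip\noindent\textit{Step 2: the law of the certificate.}
We now average over $\alpha$. Put $\phi_e=A_e+\beta_e\nabla_et-m_e$. For the staircases \eqref{linear}, the conditions \eqref{cert} say that
\begin{equation}\label{cell}
\phi_e=\tfrac12\quad(e\in T'),\qquad|\phi_e|<\tfrac12\quad(e\notin T').
\end{equation}
The real flows on $\Lambda'$ are the direct sum of the real circulations and the flows $(\beta_e\nabla_et)$. Their quotient by the flows $(\beta_e\nabla_et)$ and the integer circulations is therefore a torus $\mathbb J$. The flows $\phi$ and $A$ have the same class $[A]\in\mathbb J$.

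The variables $(1-|\zeta|^2)u_\gamma$ are uniform modulo one, since their characteristic function vanishes on $2\pi\Z\setminus\{0\}$. The class $[\alpha]$ is their image under a surjective homomorphism of tori. So $[\alpha]$ has the Haar distribution. Consequently $[A]$ has the Haar distribution and is independent of $Z$.

By Lemma \ref{lem:cert}, almost every point of $\mathbb J$ is the class of exactly one pair $(T',\phi)$ satisfying \eqref{cell}. For fixed $T'$, the linear map
\[
\big(t,(\phi_e)_{e\notin T'}\big)\longmapsto\big(\beta_e\nabla_et+\phi_e\one_{e\notin T'}\big)_e
\]
has determinant $\pm\prod_{e\in T'}\beta_e$. Up to a factor independent of $T'$, this is the Jacobian of $(\phi_e)_{e\notin T'}\mapsto[\phi]$. Hence $T'$ has probability proportional to $\prod_{e\in T'}\beta_e$. Given $T'$, the values $\phi_e$ off $T'$ are independent and uniform. The pair $(T',\phi)$ is independent of $Z$.

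\medskip\noindent\textit{Step 3: return to $\Lambda$.}
Let $T$ agree with $T'$ away from $e_0$, and contain $e_0$ exactly when $T'$ contains both $e_1$ and $e_2$. Since $\frac1s+\frac1{1-s}=\frac1{s(1-s)}$, the tree $T$ is uniform on $\Lambda$. Orient $e_1,e_2$ along $e_0$, and set
\[
Z_{e_0}=\sqrt s\,Z_{e_1}+\sqrt{1-s}\,Z_{e_2},\qquad\phi_{e_0}=s\phi_{e_1}+(1-s)\phi_{e_2}.
\]
Then $\beta\nabla t=\phi+m-\alpha-\sqrt\beta Z$ on every edge of $\Lambda$. Since $m$ and $\alpha$ are circulations,
\[
\beta\Delta t=\dv\big(\sqrt\beta Z-\phi\big).
\]
For $e\notin T$ let $U_e=\phi_e$, except that for $e_0$ we use the value on the part missing from $T'$. For $e\in T$ take fresh uniform variables. Then \eqref{poisson} holds with
\begin{equation}\label{rdef}
r=1-\tfrac12\deg_T-\dv(\phi-U\one_{T^c}).
\end{equation}
A vertex not on $e_0$ has one outgoing and $\deg_T-1$ incoming tree edges, so $r$ vanishes there by \eqref{cell}. An end of $e_0$ has at most one outgoing tree edge other than $e_0$, and $|\phi_{e_0}|\le\frac12$. This gives $|r|\le2$. \qed

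\begin{remark}[The network without vector potential]\label{rem:noflux}
The potential is a function of $\dv A$ and $[A]$, and these are independent also when $a=0$. In that case the Fourier coefficients of the law of $[A]$ are $e^{-2\pi^2\beta\|k\|^2}$, where $k$ runs over the real circulations on $\Lambda$ with integer sums along all cycles.

On the two-dimensional torus, let $n_f\in\Z$ be the sums of $k$ around the plaquettes and let $k_0$ be its harmonic part. Then $\|k\|^2\ge\frac18\sum_fn_f^2+\|k_0\|^2$. For given $(n_f)$, the part $k_0$ ranges over a translate of $\Z^2$. Summing the coefficients with $k\ne0$ shows that, for $\beta\ge1$, the limiting laws with and without $a$ differ by at most $CL^2e^{-2\beta}$ in total variation.
\end{remark}

\section{Large-$L$ asymptotics}\label{sec:L}

Let $g$ be the Green function of the torus, defined by $\Delta g=\one_0-L^{-d}$ and $\sum_xg(x)=0$. For a function $h$ we write $h_x=h(\cdot-x)$ and
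\[
H(h)=\tfrac12\sum_yh(y)\big(\deg_T(y)-\E\deg_T(y)\big),\qquad\Xi(h)=H(h)+\la\nabla h,U\one_{T^c}-\sqrt\beta Z\ra .
\]
The mean degree is constant, so \eqref{poisson} gives
\begin{equation}\label{solution}
\beta t_x=\Xi(g_x)+\la g_x,r\ra .
\end{equation}
The terms other than $H$ satisfy
\begin{equation}\label{easy}
\E\big[e^{\Xi(h)-H(h)}\,\big|\,T\big]\le e^{(\beta+1)\|\nabla h\|^2/2},\qquad|\la h,r\ra|\le4\|h\|_\infty,\qquad\E\la h,r\ra^2\le CL^{-d}\|h\|^2 .
\end{equation}

We use two standard facts about the uniform spanning tree. First, its edges form a determinantal process whose kernel is the orthogonal projection $P$ onto gradients \cite{BP}. Second, increasing functions of disjoint sets of edges are negatively correlated \cite{FM,Ly}.

\subsection{Proof of Theorem \ref{thm:main}(a)}
For $d\ge3$, the number $\|\nabla g\|^2=g(0)=\|g\|_\infty$ converges to the value at $0$ of the Green function of $\Z^d$. In particular all effective resistances on the torus are bounded.

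Orient $T$ towards a fixed vertex $o$. Then $\sum_{e\in T}\nabla_eh$ equals $2H(h)$ plus a constant. Let $\Delta_o$ be the Laplacian with the row and column $o$ removed, and let $\mathcal V(x)=\sum_{y\sim x}(e^{h(y)-h(x)}-1)$. The directed matrix-tree theorem, after conjugation by $e^h$, gives
\[
\E\exp\sum_{e\in T}\nabla_eh=\frac{\det(\Delta_o+\mathcal V)}{\det\Delta_o}\le\exp\tr(\Delta_o^{-1}\mathcal V).
\]
The inequality is the concavity of $\log\det$. It applies because $e^h(\Delta_o+\mathcal V)e^h$ is a reduced Laplacian with conductances $e^{h(x)+h(y)}$, and so is positive definite.

The part of the trace which is linear in $h$ is the mean of $\sum_{e\in T}\nabla_eh$. The diagonal entries of $\Delta_o^{-1}$ are effective resistances. With \eqref{easy} we obtain
\begin{equation}\label{subgauss}
\log\E e^{\Xi(h)}\le C_M\|\nabla h\|^2\qquad\text{whenever }\|\nabla h\|\le M.
\end{equation}
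By \eqref{solution}, $\E e^{\kappa t_x}$ is bounded in $L$ for every real $\kappa$. Put $\mathcal Z=L^{-d}\sum_ye^{t_y}$. By Jensen's inequality, $\mathcal Z\ge1$ and all its positive moments are bounded. Since $L^dp_x=e^{t_x}/\mathcal Z$, the first claim follows.

For the second claim fix $\varepsilon\in(0,1)$. Choose a finitely supported $h$ within $\varepsilon$ of the Green function of $\Z^d$ in the Dirichlet norm. Expanding the square gives $\limsup_L\|\nabla(g-h)\|\le\varepsilon$. Also $L^{-d}\|g\|^2\to0$. By \eqref{easy}, \eqref{subgauss} and the Cauchy--Schwarz inequality,
\[
\limsup_{L\to\infty}\E\big|e^{t_x}-e^{\Xi(h_x)/\beta}\big|\le C\varepsilon .
\]
The variable $e^{\Xi(h_x)/\beta}$ depends on a translate $B_x$ of a fixed finite set of edges. If $B_x$ and $B_y$ are disjoint, the determinantal formula bounds the covariance of the two variables by $C_h\max_{e\in B_x,e'\in B_y}|P(e,e')|$. The average of this bound over $y$ tends to zero, because $\sum_{e'}P(e,e')^2\le1$. Letting $L\to\infty$ and then $\varepsilon\to0$, we get
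\[
L^{-d}\sum_{x\in A_L}\big(e^{t_x}-\E e^{t_0}\big)\to0\quad\text{in mean}.
\]
Divide this by the same statement for $A_L=\Lambda$. \qed

\subsection{Proof of Theorem \ref{thm:main}(b)}
Let $d=2$, $K=\log L$ and $\la x\ra=1+|x|$. For $b\in[0,1]$ define
\[
g^b=\min\Big(g,\frac{(1-b)K}{2\pi}\Big),\qquad H_x^b=K^{-1/2}H(g_x^b).
\]
The truncation removes the length scales below $L^b$. The next two lemmas are proved in the Appendix.

\begin{lemma}\label{lem:var}
Uniformly in $L$ and $|x-y|\ge2$,
\[
\Var H(g_x-g_y)=\frac{\log^2|x-y|}{8\pi^2}+O(\log|x-y|).
\]
\end{lemma}

\begin{lemma}\label{lem:laplace}
Fix $M$. Let $x,x'\in\Lambda$ and $Y=\sum_{i\le M}\lambda_iH^{b_i}_{x_i}$, with $|\lambda_i|\le M$ and $x_i\in\{x,x'\}$. Then, uniformly in these data,
\[
\log\E e^Y=\frac K2\sum_{i,j}\lambda_i\lambda_j\,\frac{1-b_{ij}^2}{16\pi^2}+o(K),\qquad b_{ij}=\max\Big(b_i,b_j,\frac{\log\la x_i-x_j\ra}K\Big).
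\]
\end{lemma}

For $h=g_x-g_y$, the estimate \eqref{green} gives $\|\nabla h\|^2=O(\log|x-y|)$ and $L^{-2}\|h\|^2=O(1)$. The variable $\Xi(h)-H(h)$ is orthogonal to $H(h)$. So \eqref{logsq} follows from \eqref{solution}, \eqref{easy} and Lemma \ref{lem:var}.

Next, $g-g^0$ has bounded $\ell^1$ norm. By \eqref{easy} and a union bound, with high probability
\begin{equation}\label{reduce}
\beta t_x=K^{1/2}H_x^0+O(K)\qquad\text{for all }x.
\end{equation}

Fix a large integer $J$. Write $H^0_x=\sum_{i=1}^J\xi_{x,i}$, where
\[
\xi_{x,i}=H_x^{(i-1)/J}-H_x^{i/J}\quad(i<J),\qquad\xi_{x,J}=H_x^{(J-1)/J}.
\]
By Lemma \ref{lem:laplace}, exponential moments involving at most two points agree, up to factors $L^{o(1)}$, with those of a centred Gaussian family with the following properties.
\begin{itemize}
\item Different levels $i$ are independent.
\item $\xi_{x,i}$ has variance $v_iK$, where $v_i=(2i-1)/(16\pi^2J^2)$.
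\item $\xi_{x,i}$ and $\xi_{x',i}$ are equal if $\la x-x'\ra\le L^{(i-1)/J}$, and independent if $\la x-x'\ra\ge L^{i/J}$.
\end{itemize}
Set $c_i=2\sqrt{v_i/J}$ and $\lambda_i=c_i/v_i=8\pi\sqrt{J/(2i-1)}$. Then $\lambda_i$ is decreasing, and
\[
\lambda_ic_i=\lambda_i^2v_i=\frac4J,\qquad\sum_ic_i=c_*+O(1/J),\qquad c_*=\frac{\sqrt2}{3\pi}.
\]

\noindent\textit{Lower bound on the maximum.}
Fix $\theta\in(0,1)$ and a small $\varepsilon>0$. Define
\[
Y_x=\theta\sum_{i<J}\lambda_i\xi_{x,i},\qquad\mathcal M_x=\frac{e^{Y_x}}{\E e^{Y_x}},\qquad\mathcal A_x=\big\{|\xi_{x,i}-\theta c_iK|\le\varepsilon K\text{ for all }i<J\big\},
\]
and $\mathcal S=L^{-2}\sum_x\mathcal M_x\one_{\mathcal A_x}$. For fixed real $\kappa$ and $i<J$,
\[
\E\big[\mathcal M_xe^{\kappa(\xi_{x,i}-\theta c_iK)}\big]=L^{\kappa^2v_i/2+o(1)}.
\]
So Chernoff's bound gives $\E\mathcal S\to1$.

By \eqref{green}, $Y_x$ is an increasing function of the edges within distance $CL^{1-1/J}$ of $x$. Negative correlation gives $\E\mathcal M_x\mathcal M_{x'}\le1$ when $|x-x'|>2CL^{1-1/J}$.

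For any other pair choose $i$ with $L^{(i-1)/J}\le\la x-x'\ra<L^{i/J}$. On $\mathcal A_{x'}$ bound $\xi_{x',j}$ by $(\theta c_j+\varepsilon)K$ for $i\le j<J$, and apply Lemma \ref{lem:laplace} to the remaining terms. This yields
\[
\E[\mathcal M_x\mathcal M_{x'};\mathcal A_{x'}]\le L^{\frac{\theta^2}J[2(i-1)+4(J-i)-2(J-1)]+C_J\varepsilon+o(1)}=L^{2\theta^2(J-i)/J+C_J\varepsilon+o(1)}.
\]
The proportion of such pairs is $O(L^{-2(J-i)/J})$ if $i<J$, and $O(L^{-2/J})$ if $i=J$. They contribute $o(1)$ to $\E\mathcal S^2$ as soon as $C_J\varepsilon<2(1-\theta^2)/J$.

Thus $\mathcal S\to1$ in probability, and some $\mathcal A_x$ occurs with high probability. A union bound also gives $\min_x\xi_{x,J}\ge-3\sqrt{v_J}K$ with high probability. Letting $\varepsilon\to0$, then $\theta\to1$, then $J\to\infty$, we conclude that
\begin{equation}\label{lowmax}
\max_xH^0_x\ge(c_*-o(1))K\quad\text{in probability}.
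\end{equation}

\noindent\textit{Counting the high points.}
Put $D_{x,i}=\sum_{j\ge i}\lambda_j(\xi_{x,j}-c_jK)$. Then $\E e^{D_{x,i}}=L^{-2(J-i+1)/J+o(1)}$.

Choose a net of $O(L^{2(J-i+1)/J})$ points such that every $x$ has a net point $x'$ with $\la x-x'\ra\le L^{(i-1)/J}$. With high probability $D_{x',i}\le K/J$ on the net. Moreover $\E\exp(3J(D_{x,i}-D_{x',i}))=L^{o(1)}$, so with high probability $D_{x,i}-D_{x',i}\le K/J$ for all $x$. Hence, with high probability, $D_{x,i}\le2K/J$ for all $x$ and $i$.

Summation by parts gives
\[
H^0_x-K\sum_ic_i=\lambda_1^{-1}D_{x,1}+\sum_{i\ge2}(\lambda_i^{-1}-\lambda_{i-1}^{-1})D_{x,i}.
\]
The coefficients are positive, and their sum is $\lambda_J^{-1}\le1$. So with high probability, for all $x$ and an absolute constant $C$,
\[
H^0_x\le(c_*+C/J)K+\frac{D_{x,1}}{8\pi\sqrt J}.
\]
Since $D_{x,1}\le2K/J$ and $J$ is arbitrary, this bound, \eqref{lowmax} and \eqref{reduce} prove \eqref{max}.

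The same bound shows that every point of $B=\{x:H^0_x\ge(c_*-1/J)K\}$ has $D_{x,1}\ge-C'K/\sqrt J$. The expected number of points with the latter property is at most $L^{C'/\sqrt J+o(1)}$. For large $J$, the set $B$ is therefore smaller than any prescribed positive power of $L$, with high probability.

By \eqref{reduce} and \eqref{lowmax}, with high probability every $x\notin B$ has $t_x\le\max_yt_y-K^{3/2}/(2\beta J)$. The weight outside $B$ is then at most $L^2\exp(-K^{3/2}/(2\beta J))$. \qed

\subsection{Proof of Theorem \ref{thm:fixed}}
Let $h$ be a real function on the torus. The matrix $e^{sh/2}Xe^{-sh/2}$ is Gaussian with variances $S_{yy'}e^{s(h(y)-h(y'))}$. Its eigenvectors have weights proportional to $p_ye^{sh(y)}$. Differentiating the mean weight of $x$ at $s=0$, in these two descriptions, gives
\begin{equation}\label{ward}
\E\Big[p_x\Big(h(x)-\sum_yp_yh(y)\Big)\Big]=\E[p_x\Sigma(h)],
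\end{equation}
where
\[
\Sigma(h)=\sum_{(y,y'):\,y\sim y'}\big(h(y)-h(y')\big)\Big(\frac{\|X_{yy'}\|^2_{HS}}{S_{yy'}}-N^2\Big).
\]
Take $h_x(y)=-\log\la y-x\ra$ in \eqref{ward} and sum over $x$:
\[
\E\sum_{x,y}p_xp_y\log\la x-y\ra=\E\sum_xp_x\Sigma(h_x).
\]
We have $\sum_y\la y\ra^{-2}\le CK$. By Gibbs' inequality, the left side is at least $\frac12(\E\mathcal H-\log(CK))$.

For the right side, $\Sigma(h_x)$ is a linear combination of independent centred exponential variables. Hence $\log\E e^{\lambda\Sigma(h_x)}\le C_0\lambda^2N^2K$ for $0<\lambda\le\frac12$, with an absolute constant $C_0\ge1$. By the inequalities of Gibbs and Jensen,
\[
\lambda\,\E\sum_xp_x\Sigma(h_x)\le\E\log\sum_xe^{\lambda\Sigma(h_x)}-\E\mathcal H\le2K+C_0\lambda^2N^2K-\E\mathcal H.
\]
With $\lambda=1/(2C_0N^2)$ we obtain
\[
\limsup_{L\to\infty}\frac{\E\mathcal H}K\le\frac{2+\lambda/2}{1+\lambda/2}\le2-\frac{2\lambda}5 .
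\]
\qed

\appendix
\section{Asymptotic formulas for the planar spanning tree}

\subsection{The Green function}
Let $\Pi_R$ be the projection onto the Fourier modes with $0<|k|\le1/R$, and let $\hat\Delta(k)$ be the symbol of $\Delta$. For $1\le R\le L$,
\begin{equation}\label{lowpass}
\Pi_Rg(x)=\frac1{L^2}\sum_{0<|k|\le1/R}\frac{\cos k\cdot x}{\hat\Delta(k)}=\frac1{2\pi}\log\frac L{\max(R,\la x\ra)}+O(1).
\end{equation}
Indeed, for $|k|\le1/\la x\ra$ the cosine may be replaced by one at a total cost $O(1)$, which leaves a Riemann sum. A dyadic shell $|k|\asymp\kappa>1/\la x\ra$ contributes $O(1/(\kappa\la x\ra))$, by summation by parts along the coordinate in which $x$ is largest.

For $x\in[-L/2,L/2]^2$ we also have the standard estimates
\begin{equation}\label{green}
\begin{gathered}
g(x)=\frac1{2\pi}\log\frac L{\la x\ra}+O(1),\qquad|\nabla g(x)|\le\frac C{\la x\ra},\\
\nabla_i\nabla_jg(x)=-\frac1{2\pi}\partial_i\partial_j\log|x|+O(|x|^{-3}+L^{-2})\quad(x\ne0).
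\end{gathered}
\end{equation}
The first is \eqref{lowpass} with $R=1$. For the others, compare $g$ with the fundamental solution on $\Z^2$, whose differences have these asymptotics \cite[Section 4.4]{LL}. On $[-\frac34L,\frac34L]^2$ the two differ by a function with bounded oscillation and constant Laplacian $-L^{-2}$. By the interior estimates for harmonic functions, its first and second differences are $O(L^{-1})$ and $O(L^{-2})$.

Up to signs, the entries of $P$ are second differences of $g$. Identifying edges with their midpoints, we get $|P(e,e')|\le C\la e-e'\ra^{-2}$.

\subsection{Covariances}
Put $c(x)=-\frac14\Cov(\deg_T(0),\deg_T(x))$. The total degree is constant, so $\sum_xc(x)=0$. For $|x|>1$, the determinantal formula and \eqref{green} give
\[
c(x)=\frac14\sum_{e\ni0,\ e'\ni x}P(e,e')^2=\frac1{2\pi^2|x|^4}+O\big(|x|^{-5}+|x|^{-2}L^{-2}\big).
\]
The covariance of $H$ is diagonal in Fourier space. Splitting the sum at $|x|=1/|k|$, its symbol is
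\[
\sum_xc(x)(1-\cos k\cdot x)=\hat\Delta(k)\Big(\frac1{4\pi}\log_+\frac1{|k|}+O(1)\Big).
\]
Writing $\log_+(1/|k|)=\int_0^K\one_{|k|\le e^{-s}}\,ds$, we obtain
\begin{equation}\label{cov}
\Cov(H(h),H(h'))=\frac1{4\pi}\int_0^K\la\nabla\Pi_{e^s}h,\nabla\Pi_{e^s}h'\ra\,ds+O\big(\|\nabla h\|\,\|\nabla h'\|\big).
\end{equation}
In particular $\Var H(h)\le CK\|\nabla h\|^2$.

\begin{proof}[Proof of Lemma \ref{lem:var}]
For $h=h'=g_x-g_y$ the integrand in \eqref{cov} is $2\Pi_{e^s}g(0)-2\Pi_{e^s}g(x-y)$. By \eqref{lowpass} it equals $\pi^{-1}(\log|x-y|-s)+O(1)$ for $s\le\log|x-y|$. For larger $s$ it is $O(|x-y|^2e^{-2s})$, since $1-\cos u\le u^2$. Integrate over $s$.
\end{proof}

\subsection{Exponential moments}
\begin{proof}[Proof of Lemma \ref{lem:laplace}]
\textit{Step 1: the variance.} Let $R=L^b$. We claim that
\begin{equation}\label{approx}
\|\nabla(g^b-\Pi_Rg)\|^2=O(\sqrt K).
\end{equation}
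By \eqref{green}, $g-g^b$ has $\ell^1$ norm $O(R^2)$. Hence $\|\nabla\Pi_R(g-g^b)\|=O(1)$. Since $g^b$ is a nondecreasing $1$-Lipschitz function of $g$,
\[
\|\nabla g^b\|^2\le\la\nabla g^b,\nabla g\ra\le\frac{(1-b)K}{2\pi}+O(1)=\|\nabla\Pi_Rg\|^2+O(1).
\]
Subtracting $\|\nabla\Pi_Rg^b\|^2=\|\nabla\Pi_Rg\|^2+O(\sqrt K)$ gives $\|\nabla(1-\Pi_R)g^b\|^2=O(\sqrt K)$. This proves \eqref{approx}.

For $h=\Pi_{L^{b_i}}g_{x_i}$ and $h'=\Pi_{L^{b_j}}g_{x_j}$, the integrand in \eqref{cov} is $(K-\max(s,Kb_{ij}))/2\pi+O(1)$, by \eqref{lowpass}. The covariance is therefore $K^2(1-b_{ij}^2)/16\pi^2+O(K)$. By \eqref{approx}, passing to $g^{b_i}_{x_i}$ and $g^{b_j}_{x_j}$ changes it by $O(K^{7/4})$.

So the main term in the lemma is $\frac12\Var Y+o(K)$, and $\Var Y=O(K)$. It remains to prove that $\log\E e^Y=\frac12\Var Y+o(K)$.

\medskip\noindent\textit{Step 2: two operator bounds.} Write $Y=H(h)$ and let $f_e$ be the mean of $h$ over the ends of $e$. Then $Y$ is the centred version of $\sum_{e\in T}f_e$. By \eqref{green},
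\[
|f_e-f_{e'}|\le\epsilon\max(\omega_x,\omega_{x'}),\qquad\omega_x(e,e')=\log\Big(1+\frac{|e-e'|}{\min(\la e-x\ra,\la e'-x\ra)}\Big),
\]
with $\epsilon=C_MK^{-1/2}$. We may assume $\epsilon\le\frac14$. Let $F$ be multiplication by $f$, and put $Q_s=e^{sF}Pe^{-sF}$. We claim that for $0\le s\le1$,
\begin{equation}\label{opbounds}
\|Q_s-P\|\le C\epsilon,\qquad\|Q_s-P-s[F,P]\|_{HS}\le C\epsilon^2\sqrt K .
\end{equation}

The kernel of $Q_s$ is $P(e,e')e^{s(f_e-f_{e'})}$. So it suffices to consider the kernels
\[
k_l(e,e')=\la e-e'\ra^{-2}\,\omega_x^l\,e^{\omega_x/4},\qquad l=1,2,
\]
and to show that $\|k_1\|\le C$ and $\|k_2\|_{HS}^2\le CK$. Split the edges into the $O(K)$ annuli $2^i\le\la e-x\ra<2^{i+1}$, and the kernels into the corresponding blocks $(i,j)$.

If $|i-j|\le1$, then $\omega_x\le C2^{-i}|e-e'|\le C'$. The block of $k_1$ then has bounded row and column sums, and the block of $k_2$ has bounded Hilbert--Schmidt norm.

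If $j\ge i+2$, then $\la e-e'\ra\asymp2^j$ and $\omega_x\le(j-i)\log2+C$. Both blocks then have Hilbert--Schmidt norm at most $C(j-i)^22^{-3(j-i)/4}$.

Summing over the diagonals $j-i=\text{const}$ proves \eqref{opbounds}.

\medskip\noindent\textit{Step 3: the determinant.} By the matrix-tree theorem,
\[
\psi(s):=\log\E\exp\Big(s\sum_{e\in T}f_e\Big)=\log\det(Pe^{sF}P).
\]
Here and below determinants and inverses are taken on the range of $P$. Put $B=(1-P)FP$. Then $\psi'(0)=\tr PFP$ and $\Var Y=\psi''(0)=\|B\|^2_{HS}$.

We have $PQ_sP=(Pe^{sF}P)(Pe^{-sF}P)$ and $PFQ_sP=(PFe^{sF}P)(Pe^{-sF}P)$. Therefore
\[
\psi'(s)=\tr\big[PFQ_sP\,(PQ_sP)^{-1}\big]=\tr PFP+\tr\big[B^*(1-P)Q_sP\,(PQ_sP)^{-1}\big].
\]
By \eqref{opbounds}, $(PQ_sP)^{-1}=1+O(\epsilon)$ in operator norm, and $(1-P)Q_sP=sB+O(\epsilon^2\sqrt K)$ in Hilbert--Schmidt norm. Since $\|B\|_{HS}^2=O(K)$, it follows that
\[
\psi'(s)-\psi'(0)=s\Var Y+O(\sqrt K).
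\]
Integration over $s\in[0,1]$ gives $\log\E e^Y=\frac12\Var Y+O(\sqrt K)$.
\end{proof}

\end{document}
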